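\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ren}{\RR^N}
\newcommand{\ve}{\varepsilon}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{\textbf{Second-order asymptotics for the fractional\\ $p$-Laplacian evolution equation\\ in bounded domains}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nontrivial nonnegative solutions of the fractional $p$-Laplacian evolution equation in a bounded domain, with $p>2$ and zero exterior data, are known to approach the friendly giant $U(x,t)=t^{-1/(p-2)}F(x)$. The relative error is in general no smaller than $1/t$. We show that each solution selects a time shift $T$ such that $u(x,t)/U(x,t+T)=1+O(t^{-1-\theta})$, uniformly up to the boundary, for every $\theta<\gamma$. Here $\gamma>0$ is the spectral gap of the linearized operator, and the corresponding stability estimate fails for every $\theta>\gamma$. If the second spectral value lies below the essential spectrum, we also reach $\theta=\gamma$. The results cover sign-changing solutions attracted by $U$, since we prove that these become positive in finite time.
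\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec.intro}

This paper deals with the fine large-time behaviour of the problem
\begin{equation}\label{DP}
\begin{cases}
\partial_t u+\LL u=0 & \text{in } \Omega\times(0,\infty),\\
u=0 & \text{in } (\ren\setminus\Omega)\times(0,\infty),\\
u(\cdot,0)=u_0\in L^1(\Omega),
\end{cases}
\end{equation}
called Problem DP below. Here $\Omega\subset\ren$ is a smooth bounded domain, $N\ge1$, $p>2$, $0<s<1$, and
$$
\LL u(x)=2\,\mathrm{p.v.}\int_{\ren}\frac{\Phi(u(x)-u(y))}{|x-y|^{N+sp}}\,dy,\qquad \Phi(\xi)=|\xi|^{p-2}\xi .
$$
Put $\mu=1/(p-2)$. V\'azquez \cite{V} constructed the separate-variable solution $U=t^{-\mu}F(x)$, the {\sl Friendly Giant}, and proved that $t^\mu u\to F$ uniformly for all nontrivial nonnegative data. Assuming a conjectured lower bound at the boundary, he obtained $t^\mu u=F+O(1/t)$, see \cite[Theorem 6.1]{V}. The time translates of $U$ show that this rate cannot be improved.

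Our main result says that time translation accounts for the whole term of order $1/t$, and it identifies the exponent of what remains. Define
\begin{equation}\label{gap}
\begin{gathered}
\Lambda=\inf\ (p-1)\iint\frac{|F(x)-F(y)|^{p-2}\,|\phi(x)-\phi(y)|^2}{|x-y|^{N+sp}}\,dx\,dy,\\
\gamma=\Lambda-\frac{p-1}{p-2},
\end{gathered}
\end{equation}
the infimum being taken over $\phi\in W^{s,p}_0(\Omega)$ with $\int\phi^2=1$ and $\int\phi F=0$. We prove that $\gamma>0$, and that for every nontrivial nonnegative solution there is $T\ge0$ such that
\begin{equation}\label{main}
\Big\|\frac{u(\cdot,t)}{U(\cdot,t+T)}-1\Big\|_{L^\infty(\Omega)}=O(t^{-1-\theta})\qquad\text{for every }\theta<\gamma .
\end{equation}
This holds for all $p>2$ and $0<s<1$. The threshold $\gamma$ is optimal in the sense of Theorem \ref{thm.opt}.

The difficulty is that the kernel in \eqref{gap} vanishes on every pair of points where $F$ takes equal values. In regions where $F$ is Lipschitz it is even integrable if $sp<p-2$. Hence we cannot count on a smoothing effect for the linearized flow, nor on a discrete spectrum. We replace both by a study of the points where the kernel is integrable, together with a comparison argument whose barriers are multiples of $F$.

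\medskip
\noindent{\bf Outline of the paper}

\noindent Section \ref{sec.prel} lists the known facts that we use. In Section \ref{sec.pos} we trap solutions between two translates of $U$ (Theorem \ref{thm.pos}). This covers all solutions attracted by $U$, whatever the sign of the data. Section \ref{sec.lin} studies the linearized operator; its central step is Lemma \ref{lem.flat}. The main results, Theorems \ref{thm.main} and \ref{thm.loc}, are stated and proved in Section \ref{sec.as}. Section \ref{sec.opt} deals with optimality, and Section \ref{sec.comm} records what is left open.

\medskip
\noindent{\bf Related works}

\noindent For the porous medium equation, convergence in relative error with rate $1/t$ is due to Aronson and Peletier \cite{AP}. See \cite{SV} for the doubly nonlinear equation, which includes the standard $p$-Laplacian, and \cite{BSV,BFV,HJX} for asymptotics and boundary behaviour in fractional porous medium models. The closest precedent of \eqref{main} is the theorem of Jin, Ros-Oton and Xiong \cite{JRX}. For the porous medium equation they find a time shift and a rate $t^{-1-\gamma}$ governed by a second eigenvalue; see also \cite{JTXZ} for very fast diffusion, and \cite{BF,CMS} for sharp rates near extinction. The form of our statement is taken from \cite{JRX}. The proof there rests on Schauder estimates and a compact resolvent. For Problem DP we know of no earlier result beyond the order $1/t$.

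The boundary estimate conjectured in \cite{V} was obtained by Wang and Chen \cite{WC} for positive solutions of class $C^{1,1}_{\rm loc}$ in space and $C^1$ in time. The elliptic version is in \cite{DQ}. Theorem \ref{thm.pos} gives it for semigroup solutions, a step that we regard as preparatory. Letting long-range interactions drive a barrier is a known idea, used in \cite{IMS,DQ,WC} and in Prasad's recent interior Harnack inequality \cite{Pr}.

We also borrow the following tools. Weighted spaces and perturbed spectral gap inequalities for the standard $p$-Laplacian appear in Fleckinger-Pell\'e and Tak\'a\v{c} \cite{FT} and in Figalli and Zhang \cite{FZ}. Lemma \ref{lem.gap} uses the ground state representation, cf.\ \cite{FS}. Lemma \ref{lem.flat} uses a Caccioppoli estimate as in \cite{DKP}, with the tail treated modulo polynomials in the spirit of \cite{DSV}. Section \ref{sec.opt} uses the classical invariant cone argument of dynamical systems.

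\medskip
\noindent{\sc Notations.} Functions on $\Omega$ are extended by zero. We write
$$
Df=f(x)-f(y),\qquad K=2|x-y|^{-N-sp},\qquad K_M=\min\{K,M\},
$$
and $d\nu=\frac12K\,dx\,dy$. We put $[f]_E^p=\iint_{E\times E}|Df|^pd\nu$ and $[f]=[f]_{\ren}$. The norm and scalar product of $L^2(\Omega)$ are $\|\cdot\|$ and $\la\cdot,\cdot\ra$, and orthogonality refers to them. The relative norm is $\|f\|_F=\|f/F\|_{L^\infty(\Omega)}$. Note that $(p-1)\mu=1+\mu$.

\section{Preliminaries}\label{sec.prel}

Let $X=W^{s,p}_0(\Omega)$ be the closure of $C_c^\infty(\Omega)$ for the norm $[\,\cdot\,]$. The operator acts by $\la\LL u,\phi\ra=\iint\Phi(Du)D\phi\,d\nu$ for $u,\phi\in X$.

\medskip
\noindent$\bullet$ {\sl The semigroup} (\cite{Br,MRT}, \cite[Section 2]{V}). For $u_0\in L^2(\Omega)$ there is a unique solution $u\in C([0,\infty);L^2(\Omega))$ which is locally Lipschitz from $(0,\infty)$ to $L^2(\Omega)$, lies in $X$ for $t>0$, and satisfies the equation for a.e.\ $t$. The flow preserves order and contracts the $L^1$ distance, so it extends to $L^1(\Omega)$.

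\medskip
\noindent$\bullet$ {\sl The profile} (\cite[Theorems 3.1 and 3.2]{V}, \cite[Theorem 1.1]{IMS}). The equation $\LL F=\mu F$ has a unique nontrivial nonnegative solution $F\in X$. It is continuous in $\ren$ and positive in $\Omega$. Nonnegative solutions of Problem DP lie below $U$. By comparison, all solutions satisfy $|u|\le U$.

\medskip
\noindent$\bullet$ {\sl Scaling.} If $u$ is a solution, so is $\lambda^\mu u(x,\lambda t)$ for $\lambda>0$. For any $T\ge0$, the variables $v=(t+T)^\mu u$ and $\tau=\log(t+T)+\text{const}$ lead to
\begin{equation}\label{v.eq}
\partial_\tau v+\LL v=\mu v .
\end{equation}

\noindent$\bullet$ {\sl Elementary inequalities.} We have $\Phi(\alpha+\xi)-\Phi(\alpha)=\Psi(\alpha,\xi)\,\xi$, where
$$
\Psi(\alpha,\xi)=\int_0^1\Phi'(\alpha+r\xi)\,dr .
$$
This function is continuous, even, homogeneous of degree $p-2$ and positive away from the origin. Moreover $\Psi(\alpha,0)=\Phi'(\alpha)$, and $\Psi(1,\cdot)$ is smooth near $0$ and tends to infinity at infinity. Therefore, for some $c_0\in(0,1)$ and every $\kappa>0$,
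\begin{gather}
c_0\big(\Phi'(\alpha)+|\xi|^{p-2}\big)\le\Psi(\alpha,\xi)\le C\big(\Phi'(\alpha)+|\xi|^{p-2}\big),\label{e1}\\
|\Psi(\alpha,\xi)-\Phi'(\alpha)|\le\kappa\,\Phi'(\alpha)+C_\kappa|\xi|^{p-2},\label{e2}\\
\big(\Phi'(\alpha)-\Psi(\alpha,\xi)\big)_+\,\xi^2\le C|\alpha|^p\min\{|\xi/\alpha|^3,1\}.\label{e3}
\end{gather}
The right-hand side of \eqref{e3} is read as zero when $\alpha=0$.

\medskip
\noindent$\bullet$ {\sl Dini's argument.} Suppose that an increasing family of continuous functions on a compact set has a positive, possibly infinite, limit at every point. Then its members are eventually bounded below by a positive constant.

\section{Positivity up to the boundary}\label{sec.pos}

\begin{thm}\label{thm.pos}
There is $\delta_0=\delta_0(N,s,p,\Omega)>0$ such that the following conditions are equivalent for any solution of Problem DP, of any sign.

\noindent{\rm(a)} For some $t_0\ge0$, $u(t_0)\ge0$ and $u(t_0)\not\equiv0$.

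\noindent{\rm(b)} For some $t_0>0$, $\|t_0^\mu u(t_0)-F\|_{L^1}<\delta_0$.

\noindent{\rm(c)} For some $t_1,T_1>0$,
\begin{equation}\label{trap}
U(t+T_1)\le u(t)\le U(t)\qquad\text{for all }t\ge t_1 .
\end{equation}
Under {\rm(a)}, any $t_1>t_0$ may be chosen in {\rm(c)}.
\end{thm}

The proof uses a comparison lemma in which the bounded part of the kernel acts as a source term.

\begin{lem}\label{lem.comp}
Let $v$ be a bounded solution of \eqref{v.eq} on $[\tau_0,\tau_1]$, let $k\in C^1([\tau_0,\tau_1])$ and $M>0$. Put
\begin{align*}
\cR(x,\tau)={}&\big(k'+\mu\Phi(k)-\mu k\big)F(x)\\
&+\int_\Omega\big[\Phi(kF(x)-v(y,\tau))-\Phi(kF(x)-kF(y))\big]K_M\,dy .
\end{align*}
If $\cR\le0$ in $\Omega\times(\tau_0,\tau_1)$ and $kF\le v$ at $\tau_0$, then $kF\le v$ on $[\tau_0,\tau_1]$. The same holds with the three inequalities reversed.
\end{lem}

\begin{proof}
Write $\LL=\LL^0+\LL^M$, with kernels $K-K_M$ and $K_M$. On bounded functions $\LL^M$ is given by an absolutely convergent integral. Let $\phi=(kF-v)_+\in X$. Since $\LL(kF)=\mu\Phi(k)F$, we have for a.e.\ $\tau$
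\begin{align*}
\frac12\frac{d}{d\tau}\|\phi\|^2={}&\mu\|\phi\|^2-\la\LL^0(kF)-\LL^0v,\phi\ra\\
&+\int_\Omega\big[(k'+\mu\Phi(k)-\mu k)F+\LL^Mv-\LL^M(kF)\big]\phi\,dx .
\end{align*}
The pairing with $\LL^0$ is nonnegative, because $\Phi$ is increasing and $K\ge K_M$. Where $\phi(x)>0$ we have $v(x)<kF(x)$, so the last bracket is at most $\cR$. Gronwall's lemma gives $\phi=0$. For the reversed statement, replace $(v,k)$ by $(-v,-k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.pos}]
Clearly (c) implies (a) and (b). Let $v=t^\mu u$ and $\tau=\log t$, so that $|v|\le F$.

\smallskip
\noindent$\bullet$ {\sl (a) implies (c).} Fix $t_1>t_0$. By continuity in $L^1$ there are $t_0<t'<t''<t_1$ such that $v\ge0$ and $\int v^{p-1}dx\ge c>0$ for $t\in[t',t'']$. Take $M$ so small that $K_M=M$ on $\Omega\times\Omega$, and let $k=\ve(\tau-\log t')$. As $\ve\to0$, $\cR$ tends uniformly to $-M\int v^{p-1}dx$. Hence $\cR\le0$ for small $\ve$, and Lemma \ref{lem.comp} gives $u(t'')\ge c'F$ with $c'>0$. For large $T_1$ this means $u(t'')\ge U(t''+T_1)$, and the order persists at later times.

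\smallskip
\noindent$\bullet$ {\sl (b) implies (a).} Let $\tau_0=\log t_0$ and $k=\tau-\tau_0-1$ on $[\tau_0,\tau_0+1]$. Then $kF=-F\le v$ at $\tau_0$. By contraction, $\|v-F\|_{L^1}\le e^\mu\delta_0$ on this interval. So replacing $v(y,\tau)$ by $F(y)$ changes $\cR$ by at most $CM\delta_0$. Using \eqref{e1} and $1-k\ge1$ we get
$$
\cR\le(1+\mu)F(x)-c_0\int_\Omega F(y)^{p-1}K_M\,dy+CM\delta_0 .
$$
As $M\to\infty$ the integral tends to infinity for $x\in\Omega$. It is positive on $\partial\Omega$, where $F=0$. By Dini's argument we can fix $M$ so that the first two terms add up to at most $-c<0$ on $\overline\Omega$. Thus $\cR\le0$ if $\delta_0$ is small, and $v(\tau_0+1)\ge0$. This function is nontrivial if $e^\mu\delta_0<\|F\|_{L^1}$.
\end{proof}

\section{The linearized operator}\label{sec.lin}

Put $b(x,y)=\Phi'(DF)$ and
$$
Q(\zeta,\phi)=\iint b\,D\zeta\,D\phi\,d\nu,\qquad Q(\zeta)=Q(\zeta,\zeta).
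$$
By H\"older's inequality $Q$ is continuous on $X$. Let $H$ be the closure of $X$ in the Hilbert space $\{\zeta\in L^2(\Omega):Q(\zeta)<\infty\}$, with squared norm $Q(\zeta)+\|\zeta\|^2$. Let $\cA$ be the self-adjoint operator in $L^2(\Omega)$ associated with $(Q,H)$. The equation for $F$ says that
\begin{equation}\label{eigen}
Q(F,\phi)=(1+\mu)\la F,\phi\ra\qquad\text{for all }\phi\in H .
\end{equation}
Thus $F$ is an eigenfunction, and $\Lambda=1+\mu+\gamma$ is the bottom of the spectrum of $\cA$ on $F^\perp$. We also need the quantities
$$
a(x)=\int_{\ren}b\,K\,dy,\qquad g(x)=\int_\Omega b\,F(y)\,K\,dy,\qquad a_*=\inf_{x\in\Omega}a(x),
$$
which may be infinite. Replacing $K$ by $K_M$ gives continuous functions $a_M$ and $g_M$ that increase to $a$ and $g$.

\subsection{The spectral gap}

\begin{lem}\label{lem.gap}
We have $\gamma>0$. Moreover, $\int_\Omega\zeta^2/F\,dx\le CQ(\zeta)$ for all $\zeta\in H$.
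\end{lem}

\begin{proof}
Let $\zeta=Fh\in C_c^\infty(\Omega)$. Taking $\phi=Fh^2\in X$ in \eqref{eigen} gives
$$
\mathcal E:=Q(\zeta)-(1+\mu)\|\zeta\|^2=\iint b\,F(x)F(y)\,|Dh|^2d\nu .
$$
The function
$$
(x,y)\mapsto\int_\Omega\min\{b(x,\xi),b(y,\xi)\}F(\xi)\,d\xi
$$
is continuous on $\overline\Omega\times\overline\Omega$. It is positive there, because the continuous function $F$ takes more than two positive values. Also, $K$ is bounded below on $\Omega\times\Omega$. Multiply the inequality
$$
|h(x)-h(y)|^2\le2|h(x)-h(\xi)|^2+2|h(y)-h(\xi)|^2
$$
by $\min\{b(x,\xi),b(y,\xi)\}F(x)F(y)F(\xi)$ and integrate over $\Omega^3$. We obtain $\iint F(x)F(y)|Dh|^2dx\,dy\le C\mathcal E$, that is,
$$
\int_\Omega\frac{(\zeta-\bar hF)^2}{F}\,dx\le C\big(Q(\zeta)-(1+\mu)\|\zeta\|^2\big),\qquad\bar h=\frac{\int\zeta}{\int F}.
$$
This extends to $H$ by density and Fatou's lemma. For $\zeta\perp F$ the left side is at least $\|\zeta\|^2/\max F$, so $\gamma>0$. The second claim follows because $\bar h^2\le C\|\zeta\|^2\le CQ(\zeta)$.
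\end{proof}

\subsection{Points where the kernel is integrable}

A perturbation concentrated near a point with $a(x_0)<\infty$ is damped only at a finite rate. The next lemma shows that this rate is never below $\Lambda$. It is the reason why a gap defined in $L^2$ also governs the uniform norm.

\begin{lem}\label{lem.flat}
If $x_0\in\Omega$ and $a(x_0)<\infty$, then
$$
g(x_0)=(a(x_0)-1-\mu)F(x_0)\qquad\text{and}\qquad\Lambda\le a(x_0).
$$
Consequently $\Lambda\le a_*$, and $g\ge(a_*-1-\mu)F$ everywhere in $\Omega$.
\end{lem}

\begin{proof}
The last sentence follows from the first, since $F$ is continuous and positive in $\Omega$, so that $a(x)=\infty$ implies $g(x)=\infty$.

Let $x_0=0$; constants in this proof may depend on this point. Put
$$
\beta=\frac{sp}{p-2},\qquad f_r(x)=r^{-\beta}\big(F(rx)-F(0)\big),\quad r>0 .
$$
The exponent is chosen so that
$$
\int_{B_R}\frac{|f_r(y)|^{p-2}}{|y|^{N+sp}}\,dy=\int_{B_{Rr}}\frac{|F(y)-F(0)|^{p-2}}{|y|^{N+sp}}\,dy .
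$$
Hence
\begin{equation}\label{f1}
\sup_{r>0}\int_{\ren}\frac{|f_r|^{p-2}}{|y|^{N+sp}}\,dy<\infty,\qquad\lim_{r\to0}\int_{B_1}|f_r|^{p-2}dy=0 .
\end{equation}
We first upgrade this to local convergence in energy. Set
$$
m(r)=\|f_r\|_{L^p(B_1)},\qquad m^*(r)=\sup_{\rho\ge r}m(\rho),\qquad n(r)=\|f_r\|_{L^p(B_4)} .
$$
Here $m^*(r)<\infty$ since $F$ is bounded. From $f_r(y)=R^\beta f_{Rr}(y/R)$ we get $n(r)=Cm(4r)\le Cm^*(r)$.

\medskip
\noindent$\bullet$ {\sl The localized equation.} Fix $r_0$ with $B_{4r_0}\subset\Omega$, let $r\le r_0$ and write $f=f_r$. Then $\LL f=\mu r^{-\beta}F(0)+\mu f$ weakly in $B_4$. So for $\phi\in W^{s,p}(\ren)$ with compact support in $B_3$,
\begin{equation}\label{f2}
\iint_{B_4\times B_4}\Phi(Df)D\phi\,d\nu=\int_{B_3}(G_r+E_r)\phi\,dx,
\end{equation}
where
\begin{align*}
G_r(x)&=\mu r^{-\beta}F(0)+\int_{|y|>4}\Phi(f(y))K\,dy,\\
E_r(x)&=\mu f(x)-\int_{|y|>4}\big[\Phi(f(x)-f(y))+\Phi(f(y))\big]K\,dy .
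\end{align*}
By \eqref{e1} and \eqref{f1}, $|E_r|\le C(|f|+|f|^{p-1})$ in $B_3$. We have no direct bound for $G_r$, but we do for its high derivatives. Fix an integer $\ell>\beta$. Since $\beta(p-1)=sp+\beta$,
$$
\int_{B_R}|f|^{p-1}dy\le CR^{N+sp+\beta}m(Rr)^{p-1}.
$$
Summing over dyadic annuli,
\begin{equation}\label{f3}
\sup_{B_3}|\nabla^\ell G_r|\le C\sum_{j\ge3}2^{j(\beta-\ell)}m(2^jr)^{p-1}\le Cm^*(r)^{p-1}.
\end{equation}

\noindent$\bullet$ {\sl An energy estimate with vanishing moments.} Take $\chi\in C_c^\infty(B_3)$ with $0\le\chi\le1$ and $\chi=1$ in $B_2$. Let $\pi$ be the orthogonal projection of $f$, in $L^2(\chi^pdx)$, onto the polynomials of degree less than $\ell$. This space has finite dimension, so $\|\pi\|_{C^1(B_4)}\le Cn$, where $n=n(r)$.

The test function $\phi=\chi^p(f-\pi)$ is orthogonal to those polynomials. We may thus subtract from $G_r$ its Taylor polynomial of degree $\ell-1$. By \eqref{f3}, the right side of \eqref{f2} is at most $C(n^2+n^p+n\,m^*(r)^{p-1})$.

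For the left side, let $\bar\chi=\max\{\chi(x),\chi(y)\}$. On $B_4\times B_4$,
$$
|D\phi-\bar\chi^pDf|\le C\bar\chi^{p-1}|x-y|\,\big(|f(x)|+|f(y)|+n\big).
$$
Since $|x-y|^{p-N-sp}$ is locally integrable, Young's inequality shows that the left side is at least $\frac12[f]^p_{B_2}-Cn^p$. Therefore
\begin{equation}\label{f4}
[f_r]_{B_2}^p\le C\big(n(r)^2+n(r)^p+n(r)\,m^*(r)^{p-1}\big)\le C(1+m^*(r))^p .
\end{equation}

\noindent$\bullet$ {\sl Convergence in energy.} The embedding $W^{s,p}(B_1)\subset L^p(B_1)$ is compact. By the usual contradiction argument, which also works when $p-2<1$, for each $\kappa>0$ we have
\begin{equation}\label{f5}
m(r)\le\kappa[f_r]_{B_1}+C_\kappa\Big(\int_{B_1}|f_r|^{p-2}dx\Big)^{1/(p-2)}.
\end{equation}
With $\kappa$ small, \eqref{f1} and \eqref{f4} give $m(r)\le\frac12m^*(r)+C$ for all $r\le r_0$. As $m^*$ is nonincreasing, it follows that $m^*(r)\le\max\{2C,m^*(r_0)\}$. So $[f_r]_{B_2}$ is bounded. Letting $r\to0$ and then $\kappa\to0$ in \eqref{f5} gives $m(r)\to0$. Going back to \eqref{f4},
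$$
n(r)\to0\quad\text{and}\quad[f_r]_{B_2}\to0\qquad\text{as }r\to0 .
$$
Let $\eta\in C_c^\infty(B_1)$. Outside $B_2\times B_2$, $D\eta\ne0$ forces $|x-y|\ge1$. So H\"older's inequality yields
\begin{equation}\label{f6}
\iint_{B_4\times B_4}\big(|Df_r|^{p-1}|D\eta|+|Df_r|^{p-2}|D\eta|^2\big)d\nu\to0 .
\end{equation}
Since also $E_r\to0$ in $L^1(B_3)$, we deduce from \eqref{f2} that
\begin{equation}\label{f7}
\int G_r\,\eta\,dx\to0\qquad\text{for every }\eta\in C_c^\infty(B_1).
\end{equation}

\noindent$\bullet$ {\sl Conclusion.} A change of variables gives
$$
r^\beta G_r(x)=\mu F(0)+\int_{|y|>4r}\Phi(F(y)-F(0))K(rx,y)\,dy .
$$
For $|x|<1$ and $|y|>4r$ we have $K(rx,y)\le CK(0,y)$. Dominated convergence and \eqref{f7} show that
$$
\mu F(0)=\int_{\ren}\Phi(F(0)-F(y))K(0,y)\,dy .
$$
Multiplied by $p-1$, this reads $(1+\mu)F(0)=a(0)F(0)-g(0)$, which is the first claim.

Now let $\|\eta\|_{L^2}=1$ and $\eta_r=r^{-N/2}\eta(\cdot/r)$. By scaling and \eqref{f6},
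$$
Q(\eta_r)=o(1)+(p-1)\int\eta(x)^2\int_{|y|>4}|f_r(x)-f_r(y)|^{p-2}K\,dy\,dx .
$$
We use $|f_r(x)-f_r(y)|^{p-2}\le(1+\kappa)|f_r(y)|^{p-2}+C_\kappa|f_r(x)|^{p-2}$. The second term contributes $o(1)$ by \eqref{f1}. The first contributes $(1+\kappa)a(0)+o(1)$, by the same change of variables and dominated convergence. Hence $\limsup Q(\eta_r)\le a(0)$. On the other hand, \eqref{eigen} gives
$$
Q(\eta_r)\ge\Lambda\big(1-\la\eta_r,F\ra^2/\|F\|^2\big),
$$
and $\la\eta_r,F\ra\to0$. Thus $\Lambda\le a(0)$.
\end{proof}

\subsection{Perturbing the weight}

\begin{lem}\label{lem.weight}
{\rm(i)} The operator $\cA$ has no essential spectrum below $a_*$.

\noindent{\rm(ii)} Let $V$ be a closed subspace of $L^2(\Omega)$ such that $Q(\zeta)\ge\lambda_V\|\zeta\|^2$ on $V\cap H$. Let $\lambda<\min\{\lambda_V,a_*\}$ and $c>0$. There is $\delta>0$ such that every measurable weight $\tilde b\ge\max\{cb,b-\delta\}$ satisfies
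$$
\iint\tilde b\,|D\zeta|^2d\nu\ge\lambda\|\zeta\|^2\qquad\text{for all }\zeta\in V\cap H .
$$
\end{lem}

\begin{proof}
Consider weights $b_j\ge\max\{cb,b-\delta_j\}$ with $\delta_j\to0$, and functions $\zeta_j\in H$ with $\|\zeta_j\|=1$ and $\zeta_j\rightharpoonup\zeta$ in $L^2$. Suppose that
$$
L:=\limsup_{j\to\infty}\iint b_j|D\zeta_j|^2d\nu<\infty .
$$
Then $\zeta_j$ is bounded in $H$, so $\zeta\in H$. We claim that
\begin{equation}\label{lsc}
L\ge Q(\zeta)+\alpha(1-\|\zeta\|^2)\qquad\text{for every }0<\alpha<a_* .
\end{equation}
The truncated form
$$
Q^M(\xi)=\frac12\iint bK_M|D\xi|^2dx\,dy=\int a_M\xi^2dx-\iint_{\Omega\times\Omega}bK_M\,\xi(x)\xi(y)\,dx\,dy
$$
is bounded on $L^2(\Omega)$, and its last term comes from a Hilbert--Schmidt operator. Put $\xi_j=\zeta_j-\zeta$. Since $K_M$ is integrable in $y$ and $b_j\ge b-\delta_j$,
$$
L\ge\limsup Q^M(\zeta_j)=Q^M(\zeta)+\limsup\int a_M\xi_j^2\,dx .
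$$
Fix $\kappa>0$. By Dini's argument, $a_M\ge\alpha$ on $\{F\ge\kappa\}$ for large $M$. By Lemma \ref{lem.gap}, $\int_{\{F<\kappa\}}\xi_j^2\le C\kappa$. As $\|\xi_j\|^2\to1-\|\zeta\|^2$, we obtain \eqref{lsc} on letting $M\to\infty$ and then $\kappa\to0$.

For (i), apply \eqref{lsc} to a singular Weyl sequence, with $b_j=b$ and $\zeta=0$. If (ii) failed, we would find sequences as above with $\zeta\in V$ and $L\le\lambda$. This contradicts \eqref{lsc} for $\alpha>\lambda$.
\end{proof}

If $\Lambda<a_*$, part (i) shows that $\Lambda$ is an isolated eigenvalue of finite multiplicity. In that case $P$ denotes the orthogonal projection onto its eigenspace.

For $w\in X$ let $b_w=\Psi(DF,Dw)$, and let $Q_w$ be the bilinear form with weight $b_w$. Then
$$
\la\LL(F+w)-\LL F,\phi\ra=Q_w(w,\phi).
$$
By \eqref{e1}, the dissipation $\cI(w):=Q_w(w,w)$ satisfies
\begin{equation}\label{diss}
\cI(w)\ge c_0\big(Q(w)+[w]^p\big).
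\end{equation}

\begin{lem}\label{lem.coer}
Consider functions $w\in X$ with $w\perp F$ and $\|w\|_\infty\le\delta$.

\noindent{\rm(i)} Given $\lambda<\Lambda$, we have $\cI(w)\ge\lambda\|w\|^2$ if $\delta$ is small.

\noindent{\rm(ii)} If $\Lambda<a_*$, there are $\kappa_0,\delta>0$ such that
$$
\cI(w)\ge\big(\Lambda-\omega(\|w\|)\big)\|w\|^2+\kappa_0\|w-Pw\|^2 .
$$
Here $\omega\ge0$ is a fixed function such that $\omega(0+)=0$, $\rho^2\omega(\rho)$ is nondecreasing, and $\int_0^\infty\omega(\rho)\,d\rho/\rho<\infty$.
\end{lem}

\begin{proof}
We have $b_w\ge c_0b$, and $b_w\to b$ uniformly as $\delta\to0$. Since $\Lambda\le a_*$ by Lemma \ref{lem.flat}, part (i) is Lemma \ref{lem.weight}(ii) with $V=F^\perp$.

For (ii), write $w=\psi+\zeta$ with $\psi=Pw$, so that $Q(w)=\Lambda\|\psi\|^2+Q(\zeta)$. Let $\psi_i$ be an orthonormal basis of the eigenspace and $\Gamma=(\sum_i|D\psi_i|^2)^{1/2}$. Then $|D\psi|\le\|w\|\Gamma$ and $\iint b\,\Gamma^2d\nu<\infty$.

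Fix $R>1$ with $R^2(1-c_0)<1$. At each pair $(x,y)$, either $|Dw|\le R|D\zeta|$ or $|Dw|\le\frac{R}{R-1}|D\psi|$. Using \eqref{e3} in the second case,
$$
(b-b_w)_+|Dw|^2\le R^2(b-b_w)_+|D\zeta|^2+C|DF|^p\min\Big\{\frac{\|w\|^3\Gamma^3}{|DF|^3},1\Big\}.
$$
With $\tilde b=b-R^2(b-b_w)_+$ this gives
$$
\cI(w)\ge\Lambda\|\psi\|^2+\iint\tilde b\,|D\zeta|^2d\nu-\|w\|^2\omega(\|w\|),
$$
where
$$
\omega(\rho)=\frac{C}{\rho^2}\iint_{\{DF\ne0\}}|DF|^p\min\Big\{\frac{\rho^3\Gamma^3}{|DF|^3},1\Big\}\,d\nu .
$$
Now $\tilde b\ge(1-R^2(1-c_0))b$, and $\tilde b\to b$ uniformly as $\delta\to0$. On $V=F^\perp\cap\ker P$ we may take $\lambda_V>\Lambda$. So Lemma \ref{lem.weight}(ii) bounds the middle term from below by $(\Lambda+\kappa_0)\|\zeta\|^2$.

Finally, for $h\ge0$ the function $\rho^{-2}\min\{\rho^3h^3,1\}$ is at most $h^2$, tends to zero with $\rho$, and has integral $\frac32h^2$ with respect to $d\rho/\rho$. Taking $h=\Gamma/|DF|$, the properties of $\omega$ follow from dominated convergence and Fubini's theorem.
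\end{proof}

\section{Asymptotic behaviour to second order}\label{sec.as}

We call $\theta$ {\sl admissible} if $0<\theta<\gamma$, or if $\theta=\gamma$ and $\Lambda<a_*$. Constants in this section depend only on $N,s,p,\Omega$ and $\theta$.

\begin{thm}\label{thm.main}
Let $u$ solve Problem DP with $u_0\ge0$, $u_0\not\equiv0$, or more generally let $u$ satisfy one of the conditions of Theorem \ref{thm.pos}. Let $t_1,T_1$ be as in \eqref{trap} and $t_*=\max\{t_1,T_1\}$. There is a unique $T\in[0,T_1]$ such that, for every admissible $\theta$,
\begin{equation}\label{rate}
\Big\|\frac{u(t)}{U(t+T)}-1\Big\|_{L^\infty(\Omega)}\le C\Big(\frac{t_*}{t}\Big)^{1+\theta}\qquad\text{for all }t\ge t_* .
\end{equation}
In particular, $t\,(1-t^\mu u/F)\to T/(p-2)$ uniformly in $\Omega$.
\end{thm}

We deduce this from a stability estimate near the profile.

\begin{thm}\label{thm.loc}
Let $\theta$ be admissible. There are $\delta,C>0$ such that, whenever $\ve:=\|u_0-F\|_F\le\delta$, there is $T>0$ with $|T-1|\le C\ve$ and
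\begin{equation}\label{stab}
\Big\|\frac{u(t)}{U(t+T)}-1\Big\|_{L^\infty(\Omega)}\le\frac{C\ve}{(1+t)^{1+\theta}}\qquad\text{for all }t\ge0 .
\end{equation}
\end{thm}

The proof of Theorem \ref{thm.loc} takes the next three subsections. We may assume $\ve>0$.

\subsection{Decay of the transversal part}

Let $v=(1+t)^\mu u$ and $\tau=\log(1+t)$. Comparison with the translates of $U$ that start from $(1\pm\ve)F$ gives
\begin{equation}\label{first}
\|v(\tau)-F\|_F\le C\ve e^{-\tau}.
\end{equation}
We decompose
\begin{equation}\label{dec}
v=qF+z=q\,(F+w),\qquad q(\tau)=\la v,F\ra/\|F\|^2 .
\end{equation}
Then $z=qw\perp F$ and $|q-1|+\|w\|_\infty\le C\ve e^{-\tau}$. In particular we may assume $1/2\le q\le2$. By homogeneity,
\begin{equation}\label{hom}
\la\LL v,\phi\ra=q^{p-1}\big(\mu\la F,\phi\ra+Q_w(w,\phi)\big).
\end{equation}
Testing \eqref{v.eq} with $z$ we find
\begin{equation}\label{energy}
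\frac12\frac{d}{d\tau}\|z\|^2=\mu\|z\|^2-q^p\,\cI(w).
\end{equation}
By Lemma \ref{lem.coer}(i) with $\lambda=1+\mu+\gamma/2$, the right side is at most $-\|z\|^2$ when $\delta$ is small. Thus $(\log\|z\|)'\le-1$ as long as $z\ne0$, and $z$ stays zero if it ever vanishes. Integrating \eqref{energy} then gives
\begin{equation}\label{intI}
\int_\tau^\infty\cI(w)\,d\tau'\le C\|z(\tau)\|^2 .
\end{equation}
We claim that
\begin{equation}\label{zdecay}
\|z(\tau)\|\le C\|z(0)\|e^{-(1+\theta)\tau}\le C\ve e^{-(1+\theta)\tau}.
\end{equation}
If $\theta<\gamma$, Lemma \ref{lem.coer}(i) with $\lambda=1+\mu+\theta$ gives $(\log\|z\|)'\le-1-\theta+C\ve e^{-\tau}$, which suffices. If $\theta=\gamma$, Lemma \ref{lem.coer}(ii) and $\|w\|\le2\|z\|$ give the same inequality with the additional term $C\omega(2\|z\|)$. Since $(\log\|z\|)'\le-1$, the time integral of this term is at most $C\int_0^\infty\omega(\rho)\,d\rho/\rho$. This proves \eqref{zdecay}.

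\subsection{Selection of the time shift}

Testing \eqref{v.eq} with $F$ and using \eqref{hom},
$$
q'=\mu q-\mu q^{p-1}-q^{p-1}\|F\|^{-2}Q_w(w,F).
$$
Hence $S(\tau)=e^\tau(q^{2-p}-1)$ satisfies $|S(0)|\le C\ve$ and
$$
S'=(p-2)\|F\|^{-2}e^\tau Q_w(w,F).
$$
By \eqref{e1} and \eqref{diss}, $Q_w(F,F)\le C(1+\cI(w))$. So the Cauchy--Schwarz inequality gives $|Q_w(w,F)|\le C(\cI(w)^{1/2}+\cI(w))$. From \eqref{intI} and \eqref{zdecay} we obtain
$$
\int_\tau^{\tau+1}|S'|\,d\tau'\le C\ve e^{-\theta\tau}.
$$
Thus $S$ has a limit $S_\infty$, with $|S_\infty|\le C\ve$ and $|S-S_\infty|\le C\ve e^{-\theta\tau}$. Put $T=1+S_\infty$, which lies in $[1/2,2]$ for small $\delta$. The two numbers
$$
q=(1+Se^{-\tau})^{-\mu}\qquad\text{and}\qquad\Big(\frac{1+t}{t+T}\Big)^\mu=(1+S_\infty e^{-\tau})^{-\mu}
$$
differ by at most $C\ve e^{-(1+\theta)\tau}$. Together with \eqref{zdecay}, this yields
\begin{equation}\label{L2}
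\|(t+T)^\mu u(t)-F\|\le C\ve(1+t)^{-1-\theta}.
\end{equation}

\subsection{From the mean to the relative error}

In this subsection only, let $v=(t+T)^\mu u$ and $\tau=\log(1+t/T)$. This is again a solution of \eqref{v.eq}. By \eqref{first} and \eqref{L2},
$$
\|v(\tau)-F\|_F\le C_1\ve,\qquad\|v(\tau)-F\|_{L^1}\le C_1\ve e^{-(1+\theta)\tau}.
$$
An admissible exponent satisfies $\theta<a_*-1-\mu$. So Lemma \ref{lem.flat} gives $g>\theta F$ in $\Omega$, while $g>0=F$ on $\partial\Omega$. By Dini's argument we can fix $M$ and $c_1>0$ with
$$
g_M-\theta F\ge c_1\qquad\text{on }\overline\Omega .
$$
We apply Lemma \ref{lem.comp} with
$$
k=1+\eta,\qquad\eta(\tau)=\pm C_2\ve e^{-(1+\theta)\tau},
$$
where $C_2\ge C_1$ and $C_2\ve\le1/2$. Since $\mu(p-2)=1$, we have $k'+\mu\Phi(k)-\mu k=-\theta\eta+O(\eta^2)$. The integral in $\cR$ equals
$$
\int_\Omega\hat b\,\big(\eta F(y)+F(y)-v(y)\big)K_M\,dy,\qquad\hat b=\Psi\big(kDF,\,kF(y)-v(y)\big).
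$$
The weight $\hat b$ is bounded independently of $C_2$, and it tends to $b$ uniformly as $C_2\ve\to0$. For either sign of $\eta$ we therefore have
$$
\frac{\cR}{\eta}\ge g_M-\theta F-\frac{CMC_1}{C_2}-o(1),
$$
where $o(1)\to0$ as $C_2\ve\to0$, uniformly in $x$ and $\tau$. Choose first $C_2$ large and then $\delta$ small. Then $\cR$ has the sign of $\eta$. The barriers are correctly ordered with $v$ at $\tau=0$ because $C_2\ge C_1$. Hence
$$
|v-F|\le C_2\ve e^{-(1+\theta)\tau}F,
$$
which is \eqref{stab}. Theorem \ref{thm.loc} is proved. \qed

\subsection{General data}

We now prove Theorem \ref{thm.main}. Fix $R\ge1$ with $1-(1+1/R)^{-\mu}\le\delta$, and put $t_2=Rt_*$. By \eqref{trap}, the solution $\hat u(t)=t_2^\mu u(t_2(1+t))$ satisfies $\|\hat u(0)-F\|_F\le\delta$. Let $\hat T$ be its shift from Theorem \ref{thm.loc}, and $T=t_2(\hat T-1)$. Undoing the scaling gives \eqref{rate} for $t\ge t_2$.

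It follows that $t(1-t^\mu u/F)\to\mu T$. So $T$ is unique and independent of $\theta$, and \eqref{trap} forces $0\le T\le T_1$. For $t_*\le t\le t_2$, \eqref{trap} shows that $u(t)/U(t+T)$ lies between $2^{-\mu}$ and $2^\mu$. Thus \eqref{rate} holds there with a larger $C$. \qed

\section{Optimality of the exponent}\label{sec.opt}

\begin{thm}\label{thm.opt}
{\rm(i)} For every $\Omega$, $s$ and $p$, the conclusion of Theorem \ref{thm.loc} is false for each $\theta>\gamma$.

\noindent{\rm(ii)} If $\Lambda<a_*$, there is a nonempty set of positive data, open for $\|\cdot\|_F$, whose solutions satisfy
$$
\Big\|\frac{u(t)}{U(t+T)}-1\Big\|_{L^\infty(\Omega)}=t^{-1-\gamma+o(1)}\qquad\text{as }t\to\infty,
$$
with $T$ as in Theorem \ref{thm.main}.

\noindent{\rm(iii)} If $\Omega$ is a ball and $2<p\le4/(2-s)$, then $a_*=\infty$. In particular $\theta=\gamma$ is admissible and {\rm(ii)} applies.
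\end{thm}

We return to $v=(1+t)^\mu u$, $\tau=\log(1+t)$ and the decomposition \eqref{dec}. Since $\|z\|$ is the distance from $v$ to $\RR F$, for $T\ge1/2$ we have
\begin{equation}\label{zerr}
\|z(\tau)\|\le C\Big\|\frac{u(t)}{U(t+T)}-1\Big\|_{L^\infty(\Omega)} .
\end{equation}

\begin{lem}\label{lem.linear}
Let $v_j$ be solutions with $\|v_j(0)-F\|_F\to0$ and $\rho_j:=\|z_j(0)\|>0$. Put $\zeta_j=z_j/\rho_j$, and assume that $\zeta_j(0)\rightharpoonup\zeta^0$ in $L^2$. Then $\zeta_j(\tau)\rightharpoonup e^{-\tau(\cA-\mu)}\zeta^0$ in $L^2$ for every $\tau\ge0$.
\end{lem}

\begin{proof}
We have $\|\zeta_j(\tau)\|\le1$. By \eqref{diss} and \eqref{intI}, $\zeta_j$ is bounded in $L^2(0,\infty;H)$. Fix $\phi\in X$ with $\phi\perp F$. By \eqref{hom},
$$
\frac{d}{d\tau}\la z_j,\phi\ra=\mu\la z_j,\phi\ra-q_j^{p-1}Q_{w_j}(w_j,\phi).
$$
By \eqref{e2}, \eqref{diss} and H\"older's inequality,
$$
|Q_w(w,\phi)-Q(w,\phi)|\le C_\phi\,\kappa\,\cI(w)^{1/2}+C_{\phi,\kappa}\,\cI(w)^{(p-1)/p}.
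$$
By \eqref{intI}, the integral of this error over a bounded time interval is at most $C\kappa\rho_j+C_\kappa\rho_j^{2(p-1)/p}$. This is $o(\rho_j)$, since $p>2$ and $\kappa$ is arbitrary. As $q_j\to1$ uniformly,
\begin{equation}\label{weak}
\la\zeta_j(\tau),\phi\ra=\la\zeta_j(0),\phi\ra+\int_0^\tau\big(\mu\la\zeta_j,\phi\ra-Q(\zeta_j,\phi)\big)d\tau'+o(1).
\end{equation}
By \eqref{eigen} this also holds for $\phi=F$, hence for all $\phi\in X$. Since $X$ is dense in $H$, every weak limit of $\zeta_j$ in $L^2(0,\infty;H)$ is the unique variational solution of $\zeta'+\cA\zeta=\mu\zeta$ with datum $\zeta^0$. Convergence at each fixed time now follows from \eqref{weak}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.opt}]
Let $Y=\{\phi\in X:\phi\perp F,\ \|\phi\|_F<\infty\}$. It contains the projection of $C_c^\infty(\Omega)$ onto $F^\perp$, so it is dense in $H\cap F^\perp$.

\medskip
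\noindent$\bullet$ {\sl Part (i).} Suppose that the conclusion of Theorem \ref{thm.loc} holds for some $\theta$. Take $\phi\in Y$ with $\|\phi\|=1$ and the data $F+\rho\phi$. By \eqref{zerr}, $\|z(\tau)\|\le C\rho\|\phi\|_Fe^{-(1+\theta)\tau}$ for small $\rho>0$. Let $\rho\to0$. Jensen's inequality for the spectral measure of $\phi$ and Lemma \ref{lem.linear} give
$$
e^{-\tau(Q(\phi)-\mu)}\le\la e^{-\tau(\cA-\mu)}\phi,\phi\ra\le C\|\phi\|_Fe^{-(1+\theta)\tau}.
$$
Letting $\tau\to\infty$ we get $Q(\phi)\ge1+\mu+\theta$. By density, $\gamma\ge\theta$.

\medskip
\noindent$\bullet$ {\sl Part (ii).} Put $\sigma=1+\gamma$. We claim that, uniformly as $\|v(0)-F\|_F\to0$,
\begin{equation}\label{cone}
\begin{aligned}
Pz(1)&=e^{-\sigma}Pz(0)+o(\|z(0)\|),\\
\|z(1)-Pz(1)\|^2&\le e^{-2(\sigma+\kappa_0)}\|z(0)-Pz(0)\|^2+o(\|z(0)\|^2).
\end{aligned}
\end{equation}
By weak compactness it suffices to check this along sequences as in Lemma \ref{lem.linear}. Since $P$ has finite rank, $P\zeta_j(\tau)\to e^{-\sigma\tau}P\zeta^0$ strongly, which gives the first line. By \eqref{energy} and Lemma \ref{lem.coer}(ii),
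$$
\frac12\frac{d}{d\tau}\|\zeta_j\|^2\le-(\sigma+\kappa_0)\|\zeta_j\|^2+\kappa_0\|P\zeta_j\|^2+o(1).
$$
Integrating over $(0,1)$,
$$
\|\zeta_j(1)\|^2\le e^{-2(\sigma+\kappa_0)}\big(1-\|P\zeta^0\|^2\big)+e^{-2\sigma}\|P\zeta^0\|^2+o(1).
$$
Subtracting $\|P\zeta_j(1)\|^2$ gives the second line.

Consider the data with $\|u_0-F\|_F<\delta'$ and $\|z(0)-Pz(0)\|<\|Pz(0)\|$. They form an open set, which is nonempty by the density of $Y$. If $\delta'$ is small, \eqref{first} allows us to apply \eqref{cone} on every interval $[i,i+1]$, $i=0,1,\dots$, with relative errors that tend to zero as $i\to\infty$. By induction $\|z(i)-Pz(i)\|<\|Pz(i)\|$ for all $i$, and then
$$
\|Pz(i+1)\|/\|Pz(i)\|\to e^{-\sigma}.
$$
As $\|z\|$ is nonincreasing, $\|z(\tau)\|=e^{-(\sigma+o(1))\tau}$. The lower bound now follows from \eqref{zerr}, and the upper bound from Theorem \ref{thm.loc}.

\medskip
\noindent$\bullet$ {\sl Part (iii).} Let the ball be centred at the origin. The functional $\frac1p[f]^p-\frac\mu2\|f\|^2$ is coercive on $X$ and has a negative minimum. Symmetric decreasing rearrangement does not increase $[f]$, see \cite{AL,FS}. So there is a nonnegative, radially nonincreasing minimizer, and by uniqueness it is $F$.

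The condition on $p$ means that $\beta=sp/(p-2)\ge2$. Suppose that $a(x_0)<\infty$ at some $x_0\in\Omega$, and let $f_r(y)=r^{-\beta}(F(x_0+ry)-F(x_0))$. Take a nontrivial radial $\chi\in C_c^\infty(B_1)$ with $\chi\ge0$. For $|y|>4$ the function $W(y)=\int\chi(x)K(x,y)\,dx$ is radial, and differentiation under the integral gives
$$
\partial_{|y|}W\le-c|y|^{-N-sp-1},\qquad\Delta W\ge c|y|^{-N-sp-2}.
$$
Let $e$ be a unit vector. We use \eqref{f7} with $\eta=\Delta\chi$ and $\eta=e\cdot\nabla\chi$. Both have zero mean, so the constant in $G_r$ drops out, and as $r\to0$
\begin{equation}\label{mom}
\int_{|y|>4}\Phi(f_r)\,\Delta W\,dy\to0,\qquad\int_{|y|>4}\Phi(f_r)\,e\cdot\nabla W\,dy\to0 .
\end{equation}
If $x_0=0$, then $f_r\le0$, and the first integral has modulus at least
$$
c\,r^{2-\beta}\int_{|y|>4r}\frac{(F(0)-F(y))^{p-1}}{|y|^{N+sp+2}}\,dy .
$$
This does not tend to zero, a contradiction.

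If $x_0\ne0$, take $e=x_0/|x_0|$ and $y^*=y-2(y\cdot e)e$. For $y\cdot e>0$ we have $f_r(y^*)\ge f_r(y)$. Pairing $y$ with $y^*$, the second integral has modulus at least
$$
c\,r^{1-\beta}\int_{|y|>4r,\ y\cdot e>0}\big[\Phi(f_1(y^*))-\Phi(f_1(y))\big]\frac{y\cdot e}{|y|^{N+sp+2}}\,dy .
$$
The bracket is nonnegative. It is positive on the nonempty open set where $x_0+y^*\in\Omega$ and $x_0+y\notin\overline\Omega$. This again contradicts \eqref{mom}. Hence $a\equiv\infty$ in $\Omega$.
\end{proof}

\section{Comments and open problems}\label{sec.comm}

\noindent$\bullet$ We do not know whether the equality $\Lambda=a_*$ can occur. If it does, we prove neither the endpoint rate $\theta=\gamma$ nor the existence of a single orbit with exponent exactly $1+\gamma$. The rates $\theta<\gamma$ and the optimality statement of Theorem \ref{thm.opt}(i) hold in every case.

\medskip
\noindent$\bullet$ The profile is comparable to $\mathrm{dist}(x,\partial\Omega)^s$ by \cite{IMS,DQ}. So Theorem \ref{thm.pos} gives the same behaviour for all nontrivial nonnegative solutions at every positive time, as conjectured in \cite{V}. Our proofs do not use this information. The smoothness of $\partial\Omega$ enters only through the facts quoted in Section \ref{sec.prel}.

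\medskip
\noindent$\bullet$ By Theorem \ref{thm.pos}(b) and the $L^1$ contraction, the data to which Theorem \ref{thm.main} applies form an open subset of $L^1(\Omega)$. A solution that changes sign for all times keeps $t^\mu u$ at $L^1$ distance at least $\delta_0$ from both $F$ and $-F$. We do not describe the asymptotics of such solutions.

\medskip
\noindent$\bullet$ It would be interesting to have \eqref{rate} in a H\"older norm, as in \cite{JRX}, and to identify a further term along the eigenspace of $\Lambda$. Our argument for the endpoint avoids any regularity of the eigenfunctions, but a further term seems to require it.

\noindent{\bf Keywords.} Fractional $p$-Laplacian, friendly giant, relative error, spectral gap, sharp rates.

\medskip
\noindent{\bf Mathematics Subject Classification.} 35B40, 35K55, 35K65, 35R11.

\end{document}
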